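\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Ne}{\mathcal{N}}

\begin{document}

\begin{center}
\textbf{\LARGE Exact Range of Quantum Entanglement in\\[1mm]
Two-Qubit Mixed State from\\[2mm] Connected Correlator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine what the connected correlation matrix implies about the
entanglement of an arbitrary two-qubit state.
We find necessary and sufficient conditions relating its singular values
$s_1\ge s_2\ge s_3$ to the four eigenvalues in Wootters' formula.
They lead to closed formulas for the exact intervals of concurrence $C$ and of
negativity compatible with a given matrix.
For an entangled pair taken from a three-qubit pure state, the interval is
$s_2\le C\le\min(s_1,\sqrt{s_2s_3/s_1})$.
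For states of any rank, the maximal connected violation fills exactly the region
$2C\sqrt{1+C}\le\gamma_c\le2\sqrt{1+C^2}$.
Finally, we settle the two bounds that Kothe and Bj\"ork conjectured for the sum
of squared connected correlators.
The upper bound is true.
The lower bound is false, and we give its sharp replacement.
It becomes true if the negativity is used instead of the concurrence.
\end{abstract}

\section{Introduction}
\label{sec:1}

A mixed state is entangled when it is not a mixture of product states
\cite{Werner}.
For two qubits, this happens exactly when the partial transpose $\rho^{T_2}$ has
a negative eigenvalue \cite{Peres,HHH96}, and there is at most one such
eigenvalue \cite{STV}.
If $\mu$ is the lowest eigenvalue of $\rho^{T_2}$, the negativity is
\begin{equation}
\Ne\equiv2\max(0,-\mu).
\end{equation}
The other standard measure is the concurrence $C$ \cite{Wootters}.
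With our normalization, the two agree on pure states and satisfy
$\Ne\le C\le1$ in general \cite{VADD}.

Bell's inequality relates entanglement to correlation functions.
Let $r_1$ and $r_2$ be the Bloch vectors of the two qubits.
The R-matrix and the connected R-matrix are
\begin{equation}
R_{jk}\equiv\Tr(\rho\,\sigma_j\otimes\sigma_k),\qquad R_c\equiv R-r_1r_2^T .
\end{equation}
The two largest singular values of $R$ give the maximum of the CHSH expression
\cite{CHSH,HHH95}, and Verstraete and Wolf found the range of this maximum at
fixed concurrence \cite{VW}.
Guo and Ma proposed to quantify entanglement by $R_c$ instead \cite{GM}.
We denote its singular values by $s_1\ge s_2\ge s_3$.
The maximal connected violation and the sum of squared connected correlators are
\begin{equation}
\gamma_c\equiv2\sqrt{s_1^2+s_2^2},\qquad G\equiv s_1^2+s_2^2+s_3^2 .
\end{equation}
Ref.~\cite{GM} treats the states of rank at most two, obtained by tracing out
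one qubit of a three-qubit pure state.
It divides them into classes, and finds in each class that $\gamma_c$ increases
with $G$ (called $-\alpha_1$ there) and is lowest for separable states.
It does not say which values of $C$ or $\Ne$ go with a given correlation, and it
leaves higher ranks open.

Several partial answers are known.
The covariance matrix bound of Gittsovich and G\"uhne \cite{GG} and the obesity
bound of Milne et al.\ \cite{Milne1} give, respectively,
\begin{equation}
\frac{s_1+s_2+s_3-1}{2}\le C,\qquad C\le(s_1s_2s_3)^{1/4}.
\label{known}
\end{equation}
Verstraete, Popp, and Cirac showed that $s_1$ is at most the concurrence of
assistance \cite{VPC}.
Exact formulas for $C$ in terms of correlators are available for special
rank-two families \cite{ST}.
For general states, Kothe and Bj\"ork \cite{KB} conjectured
\begin{equation}
C^2(2+C^2)\le G\le1+2C^2
\label{KB}
\end{equation}
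with numerical support, where the left side is the pure-state value.
This letter answers the following question:
{\it Exactly how much entanglement can a two-qubit state have when its connected
correlation matrix is given?}

We first characterize all pairs formed by a connected R-matrix and a set of
Wootters eigenvalues.
We then obtain the exact interval of concurrence for a given $R_c$, both in
general and for rank at most three or two, and the exact interval of negativity.
Every value in these intervals is attained, so no better bound can be written in
terms of $R_c$.
The new upper bound is strictly smaller than the one in Eq.~\eqref{known} unless
$s_3=0$ or $s_2s_3=s_1^3$.
We also find the exact range of $\gamma_c$ and $G$ at fixed entanglement, which
proves one half of Eq.~\eqref{KB} and disproves the other.
Finally, we return to the classification of Ref.~\cite{GM} and show in what
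sense the entanglement increases with $\gamma_c$.

\section{Entanglement Measures and Lorentz Invariants}
\label{sec:2}

Let $\tilde\rho\equiv(\sigma_y\otimes\sigma_y)\rho^*(\sigma_y\otimes\sigma_y)$.
The Wootters eigenvalues $w_1\ge w_2\ge w_3\ge w_4\ge0$ are the singular values
of $\sqrt\rho\sqrt{\tilde\rho}$.
They are continuous in $\rho$, and the number of non-zero ones is at most the
rank of $\rho$.
We use the combinations
\begin{equation}
\begin{aligned}
\ell_0&\equiv w_1+w_2+w_3+w_4;\qquad&\ell_1&\equiv w_1+w_2-w_3-w_4;\\
\ell_2&\equiv w_1-w_2+w_3-w_4;&\ell_3&\equiv w_1-w_2-w_3+w_4 .
\end{aligned}
\end{equation}
The $w_j$ are ordered and non-negative exactly when
\begin{equation}
\ell_1\ge\ell_2\ge|\ell_3|,\qquad 4w_4=\ell_0-\ell_1-\ell_2+\ell_3\ge0 .
\label{adm}
\end{equation}
We call such $\ell=(\ell_0,\ell_1,\ell_2,\ell_3)$ admissible.
It satisfies $\ell_0\ge\ell_1$.
Wootters' formula \cite{Wootters} reads
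\begin{equation}
C=\max(0,w_1-w_2-w_3-w_4)=\max(0,\ell_3-2w_4).
\label{woot}
\end{equation}
The concurrence of assistance is $\ell_0$ \cite{LVE}.
When the rank is at most two, $\ell=(\ell_0,\ell_0,C,C)$, and the three-tangle of
the purification is $\tau=4w_1w_2=\ell_0^2-C^2$ \cite{CKW}.

We collect the Pauli coefficients of $\rho$ in the matrix
\begin{equation}
\Theta_{\alpha\beta}\equiv\Tr(\rho\,\sigma_\alpha\otimes\sigma_\beta),\qquad
\Theta=\begin{pmatrix}1&r_2^T\\ r_1&R\end{pmatrix},
\end{equation}
where $\sigma_0=I_2$.
We also use $\Theta$ and $w_j$ for unnormalized positive operators.
The following facts are known \cite{KLM,VDD1,VDD2}:
\begin{itemize}
\item A filter $\rho\to(A\otimes B)\rho(A\otimes B)^\dagger$ with
$A,B\in SL(2,\mathbb{C})$ preserves the rank and all $w_j$.
It acts as $\Theta\to L_1\Theta L_2^T$, and every pair of proper orthochronous
Lorentz matrices $L_1,L_2$ occurs.
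\item For each admissible $\ell$, the matrix
$D\equiv\diag(\ell_0,-\ell_1,-\ell_2,-\ell_3)$ describes a Bell-diagonal operator
whose eigenvalues and Wootters eigenvalues are the $w_j$.
\item Every full-rank state has the form $\Theta=L_1DL_2^T$.
\end{itemize}
Local unitaries multiply $R_c$ by arbitrary rotations on both sides.
Hence only the $s_j$ and the sign of $\det R_c$ matter.

One explicit family will be needed.
For $0<c\le1$, we trace out the third qubit of
\begin{equation}
|\psi\rangle=\sqrt{\frac c2}\big(|000\rangle+|110\rangle\big)
+\lambda_1|100\rangle+\lambda_2|101\rangle,\qquad\lambda_1^2+\lambda_2^2=1-c .
\label{W}
\end{equation}
This is the canonical form of Ref.~\cite{Acin} with
$\lambda_0=\lambda_3=\sqrt{c/2}$ and $\lambda_4=0$.
It has $C=2\lambda_0\lambda_3=c$ and $\tau=0$, so $\ell=(c,c,c,c)$.
With $b\equiv\sqrt{2c}\,\lambda_1$, the Bloch vectors are $r_1=(b,0,c-1)$ and
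$r_2=(b,0,1-c)$, and
\begin{equation}
R=\begin{pmatrix}c&0&b\\0&-c&0\\-b&0&2c-1\end{pmatrix},\qquad
R_c=c\begin{pmatrix}1-2\lambda_1^2&0&b\\0&-1&0\\-b&0&c\end{pmatrix}.
\end{equation}
The $xz$ block of $R_c$ has determinant $c^3$.
The sum of its squared entries is $c^2(1+c^2-4\lambda_1^2\lambda_2^2)$, which
decreases from $c^2+c^4$ at $\lambda_1=0$ to $2c^3$ at $\lambda_1=\lambda_2$.
Therefore, this family has $\det R_c<0$ and realizes every ordered triple with
\begin{equation}
s_1=c,\qquad s_2s_3=c^3 .
\label{Ws}
\end{equation}

\section{Connected R-Matrix}
\label{sec:3}

Our main tool is the following characterization.
{\it Let $K$ be a real $3\times3$ matrix with singular values
$s_1\ge s_2\ge s_3$, and let $\ell$ be admissible.
A two-qubit state with $R_c=K$ and invariants $\ell$ exists if and only if}
\begin{gather}
s_1\le\ell_1,\quad s_2\le\ell_2,\quad s_3\le|\ell_3|\le s_1,\qquad
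\det K=-\ell_0\ell_1\ell_2\ell_3;
\label{inter}\\
\ell_0\le1,\qquad\ell_0\ell_1\le s_1,\qquad\ell_0\ell_1\ell_2\le s_1s_2 .
\label{extra}
\end{gather}
{\it If $\ell_3\ne0$, then Eq.~\eqref{extra} follows from Eq.~\eqref{inter}, and
the state can be chosen with rank at most $k$ whenever $w_{k+1}=0$, for $k=2,3$.}

The first inequality sharpens the bound $s_1\le\ell_0$ of Ref.~\cite{VPC}.
The proof views $R_c^{-1}$ as a submatrix of $\Theta^{-1}$.
It is a Lorentzian analogue of Thompson's interlacing theorem for the singular
values of submatrices \cite{Thompson}; see Ref.~\cite{KV} for eigenvalue
interlacing with an indefinite metric.
The Lorentz normal form is also the starting point of Ref.~\cite{Milne1}.

For $\ell_3\neq0$, Eq.~\eqref{inter} says that $\ell_0$ is the product of the
three ratios $s_j/|\ell_j|$, each of which is at most one.
This gives Eq.~\eqref{extra}, and also
\begin{equation}
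\ell_0|\ell_3|\le s_3 .
\label{s3}
\end{equation}

We now fix an admissible $\ell$ with $\ell_3\ne0$ and consider all
$\Theta=L_1DL_2^T$.
These describe positive operators with trace $\Theta_{00}>0$, not yet normalized.
We write $\Theta^{-1}=\Lambda_2D^{-1}\Lambda_1$, where $\Lambda_1$ and
$\Lambda_2$ are arbitrary proper orthochronous Lorentz matrices.
Let $(v\ \,S)$ be the last three rows of $\Theta^{-1}$, where $v$ is a column and
$S$ is a $3\times3$ block.
Cramer's rule gives
\begin{equation}
\Theta_{00}=\det S\,\det\Theta,\qquad\det\Theta=-\ell_0\ell_1\ell_2\ell_3 .
\label{cramer}
\end{equation}
When $\Theta_{00}=1$, the matrix $R_c$ is the Schur complement of $\Theta_{00}$.
In this case, $S=R_c^{-1}$ and $\det R_c=\det\Theta$.

To find the singular values of $S$, let $(x\ \,X)$ be the last three rows of
$\Lambda_2$, and let $y^T$ be the spatial part of its first row.
The vector $y\in\mathbb{R}^3$ can be chosen freely.
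The Lorentz conditions for $\eta=\diag(-1,1,1,1)$ imply
\begin{equation}
XX^T=I_3+xx^T,\qquad X^TX=I_3+yy^T .
\end{equation}
We define
\begin{equation}
Z\equiv(x\ \,X)D^{-1},\qquad E\equiv\diag(d_1,d_2,d_3),\qquad
F\equiv E-\ell_0^{-2}I_3\ge0,
\end{equation}
where $d_j\equiv\ell_j^{-2}$, so that $d_1\le d_2\le d_3$.
Since $(v\ \,S)=Z\Lambda_1$, we obtain
\begin{equation}
SS^T-vv^T=Z\eta Z^T=XEX^T-\ell_0^{-2}xx^T=\ell_0^{-2}I_3+XFX^T\equiv H .
\end{equation}
The matrix $XFX^T$ has the same spectrum as $F^{1/2}X^TXF^{1/2}$.
Therefore,
\begin{equation}
SS^T=H+vv^T,\qquad\mathrm{spec}\,H=\mathrm{spec}\,(E+ff^T),\qquad
f\equiv F^{1/2}y .
\label{rank2}
\end{equation}
In particular, $H$ is positive definite.

For fixed $\Lambda_2$, the vector $v$ is also free.
Indeed, the rows of $H^{-1/2}Z$ are spacelike and $\eta$-orthonormal, so they are
the last three rows of an orthochronous Lorentz matrix $\Lambda$.
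Then $H^{-1/2}v$ is the spatial part of $\Lambda u$, where $u$ is the first
column of $\Lambda_1$.
As $\Lambda_1$ varies, $u$ and $\Lambda u$ run over all future unit timelike
vectors.
Hence $v$ runs over $\mathbb{R}^3$.

We can now prove necessity.
Take a full-rank state with $\det R_c\ne0$.
The eigenvalues of $SS^T$ are $\beta_j\equiv s_j^{-2}$, in increasing order.
By Eq.~\eqref{rank2}, they are the eigenvalues of $E+ff^T+gg^T$ for some real
vector $g$.
Adding a positive semidefinite matrix cannot lower an eigenvalue, so
$\beta_j\ge d_j$.
Testing on a unit vector orthogonal to $f$ and $g$ gives $\beta_1\le d_3$.
These are the inequalities in Eq.~\eqref{inter}, and the determinant was found
above.
Such states are dense, so Eqs.~\eqref{inter}--\eqref{s3} hold for all states by
continuity.

For sufficiency, we use the converse of rank-one interlacing
\cite[Sec.~4.3]{HJ}.
If a real symmetric matrix $P$ has eigenvalues $p_j$, and
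$p_1\le q_1\le p_2\le\dots\le p_n\le q_n$, then $P+zz^T$ has eigenvalues $q_j$
for some real vector $z$.
Suppose first that $\ell_3\ne0$ and $\ell_0>\ell_2$.
With $\beta_j=s_j^{-2}$ taken from $K$, we set
\begin{equation}
\nu_1\equiv d_1,\qquad\nu_2\equiv\max(d_2,\beta_1),\qquad
\nu_3\equiv\max(d_3,\beta_2).
\end{equation}
Eq.~\eqref{inter} implies
\begin{equation}
d_2\le\nu_2\le d_3\le\nu_3,\qquad
\nu_1\le\beta_1\le\nu_2\le\beta_2\le\nu_3\le\beta_3 .
\end{equation}
Because $F_{22}$ and $F_{33}$ are positive, every $f$ with $f_1=0$ is available.
The first chain, applied to the lower $2\times2$ block of $E$, lets us choose
$\Lambda_2$ such that $H$ has eigenvalues $\nu_j$.
The second chain lets us choose $\Lambda_1$ such that $SS^T$ has eigenvalues
$\beta_j$.
Then $|\det S|=1/(s_1s_2s_3)$, and Eq.~\eqref{cramer} gives $\Theta_{00}=1$.
We have thus constructed a normalized state.
Its $R_c$ has the singular values and the determinant of $K$, so local unitaries
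bring it to $K$.
Its rank is the number of non-zero $w_j$.

If $\ell_3\neq0$ and $\ell_0=\ell_2$, then $w_2=w_3=w_4=0$ and $\ell=(c,c,c,c)$
with $0<c\le1$.
Eq.~\eqref{inter} reduces to Eq.~\eqref{Ws} with $\det K<0$.
The family \eqref{W} supplies a state of rank at most two.

It remains to consider $\ell_3=0$, where $s_3=0$:
\begin{itemize}
\item For $\ell_2>0$, we replace $\ell_3$ by $\epsilon$ and $s_3$ by
$\epsilon\ell_0\ell_1\ell_2/(s_1s_2)$.
\item For $\ell_1>\ell_2=0$, we replace $\ell_2,\ell_3,s_2$ by $\epsilon$ and
$s_3$ by $\epsilon\ell_0\ell_1/s_1$.
\item For $\ell_1=0$, we have $K=0$.
A product state has all $w_j=\sqrt{\det\rho_1\det\rho_2}$, which gives any
$\ell_0\in[0,1]$.
\end{itemize}
In the first two cases, Eq.~\eqref{extra} shows that the denominators are
positive and that the new $s_3$ is at most $\epsilon$.
For small $\epsilon>0$, the new data are admissible and satisfy
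Eq.~\eqref{inter} with a negative determinant.
The corresponding states have a convergent subsequence as $\epsilon\to0$, and its
limit is the required state up to local unitaries.
This completes the proof.

\section{Concurrence and Negativity}
\label{sec:4}

We first determine which matrices occur.
If $\det R_c\ge0$, then $\ell_3\le0$, and Eqs.~\eqref{adm}, \eqref{woot},
\eqref{inter}, and \eqref{extra} give
\begin{equation}
C=\Ne=0,\qquad s_1+s_2+s_3\le\ell_1+\ell_2-\ell_3\le\ell_0\le1 .
\label{pos}
\end{equation}
If $\det R_c<0$, then $0<\ell_3\le\ell_0\le1$.
Using Eq.~\eqref{s3} as well, we find
\begin{equation}
s_1+s_2-s_3\le\ell_1+\ell_2-\ell_0\ell_3\le1-(1-\ell_0)(1-\ell_3)\le1 .
\label{tetra}
\end{equation}
Conversely, Bell-diagonal states realize all triples allowed by
Eqs.~\eqref{pos} and \eqref{tetra}.

Only a negative determinant allows entanglement.
We therefore fix a matrix $K$ with $\det K<0$ and $s_1+s_2-s_3\le1$, and define
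\begin{equation}
C_-\equiv\max\bigg(0,\frac{s_1+s_2+s_3-1}{2}\bigg).
\end{equation}
The upper endpoints depend on the sign of $s_3-s_1s_2$:
\begin{align}
s_3\ge s_1s_2:&\qquad
C_+\equiv\min\bigg(s_1,\sqrt{\frac{s_2s_3}{s_1}}\bigg),\qquad\Ne_+\equiv s_2;
\label{up1}\\
s_3<s_1s_2:&\qquad
C_+\equiv\Ne_+\equiv\frac{s_1+s_2-\sqrt{(s_1+s_2)^2-4s_3}}{2}.
\label{up2}
\end{align}
Our main result is the following.
{\it Among the states with $R_c=K$:}
\begin{itemize}
\item {\it the concurrence takes exactly the values in $[C_-,C_+]$;}
\item {\it the negativity takes exactly the values in $[C_-,\Ne_+]$;}
\item {\it for rank at most three, the concurrence takes exactly the values in
$[s_3,C_+]$;}
\item {\it states of rank at most two exist if and only if $s_3\ge s_1s_2$, and
their concurrence takes exactly the values in $[s_2,C_+]$.}
\end{itemize}
Of these endpoints, the lower one in the first item is the known bound of
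Ref.~\cite{GG}.

For the proof, let $h(t)\equiv t(s_1+s_2-t)$.
This function increases on $[0,s_2]$, and $h(s_2)=s_1s_2$.
Hence $\Ne_+$ is the largest $t\in[0,s_2]$ with $h(t)\le s_3$.
Eq.~\eqref{tetra} gives $h(s_3)\le s_3$ and $C_-\le s_3$, so
\begin{equation}
C_-\le s_3\le\Ne_+\le C_+ .
\end{equation}

We begin with the upper bound on the concurrence.
For $C>0$, Eq.~\eqref{woot} gives
\begin{equation}
\ell_j=C+2w_{j+1}\quad(j=1,2,3),\qquad\ell_0=C+2(w_2+w_3+w_4).
\end{equation}
It follows that $\ell_3\ge C$, $\ell_0\ge\ell_1+\ell_2-C$, and, on expanding the
product, $\ell_1\ell_2\ell_3\ge C^2\ell_0$.
Combining these with Eqs.~\eqref{inter} and \eqref{s3}, we obtain
\begin{gather}
C\le\ell_3\le s_1;\label{b1}\\
C^2s_1^2\le C^2\ell_0^2\le\ell_0\ell_1\ell_2\ell_3=s_1s_2s_3;\label{b2}\\
h(C)\le C\ell_0\le\ell_3\ell_0\le s_3 .\label{b3}
\end{gather}
For $s_3\ge s_1s_2$, the first two lines give $C\le C_+$.
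For $s_3<s_1s_2$, the second line gives $C<s_2$, and the third then gives
$C\le C_+$.

The rank controls the lower bound.
For rank at most three, $w_4=0$ and $C=\ell_3\ge s_3$.
For rank at most two, $C=\ell_2\ge s_2$.
In the latter case, Eq.~\eqref{b2} forces $s_3\ge s_1s_2$.

Next we bound the negativity.
Any improper orthogonal map of the second Bloch sphere turns $\rho$ into an
operator unitarily equivalent to $\rho^{T_2}$.
We take the reflection along a unit vector $m$ orthogonal to $r_2$.
Since $Rm=R_cm$, the resulting operator is
\begin{equation}
\rho-\frac12\big((R_cm)\cdot\vec\sigma\big)\otimes(m\cdot\vec\sigma).
\end{equation}
Its eigenvalues are at least $-|R_cm|/2$.
We can choose $m$ orthogonal also to the right singular vector belonging to
$s_1$.
Therefore, every state satisfies
\begin{equation}
\Ne\le|R_cm|\le s_2 .
\label{neg}
\end{equation}
Together with $\Ne\le C\le C_+$, this proves $\Ne\le\Ne_+$.
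When $r_2=0$, the direction $m$ is unrestricted and we obtain $\Ne\le s_3$, a
bound observed numerically in Ref.~\cite{Milne2}.

For the lower bound, we choose local frames with $R_c=-\diag(s_1,s_2,s_3)$ and
invert the second Bloch sphere.
This gives $\hat\rho=\rho_1\otimes I_2-\rho$, and the operator
$Q\equiv\hat\rho+\Ne/2$ is positive semidefinite.
Let $|\Psi\rangle$ be the singlet, and let
$|\chi\rangle\equiv(n\cdot\vec\sigma\otimes I_2)|\Psi\rangle$, where $n$ is a unit
vector along $r_1+r_2$ (arbitrary if the sum vanishes).
Using $\langle\Psi|\sigma_j\otimes\sigma_k|\Psi\rangle=-\delta_{jk}$, we find
\begin{equation}
\begin{aligned}
\langle\Psi|Q|\Psi\rangle&=\tfrac14(1-s_1-s_2-s_3+r_1\cdot r_2)+\tfrac12\Ne;\\
\mathrm{Re}\,\langle\chi|Q|\Psi\rangle&=\tfrac14|r_1+r_2|;\\
\langle\chi|Q|\chi\rangle&=\tfrac12-\langle\chi|\rho|\chi\rangle+\tfrac12\Ne\le1 .
\end{aligned}
\end{equation}
The Cauchy--Schwarz inequality then gives
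\begin{equation}
\langle\Psi|Q|\Psi\rangle\ge\frac{|r_1+r_2|^2}{16}\ge\frac{r_1\cdot r_2}{4}.
\end{equation}
Hence $C\ge\Ne\ge C_-$.

Now we show that every value is attained.
For $t\in[C_-,\Ne_+]$, consider
\begin{equation}
\rho_X=\begin{pmatrix}p_+&0&0&z_+\\0&q&z_-&0\\0&z_-&q&0\\z_+&0&0&p_-\end{pmatrix},
\qquad z_\pm\equiv\frac{s_1\pm s_2}{4},\qquad q\equiv z_+-\frac t2,
\label{X}
\end{equation}
where $p_++p_-=1-2q$ and $p_+p_-=q^2+s_3/4$.
The condition $t\ge C_-$ gives $q\le(1-s_3)/4$, which makes $p_\pm$ real and
positive.
The conditions $t\le s_2$ and $h(t)\le s_3$ are equivalent to $q\ge z_-$ and
$p_+p_-\ge z_+^2$.
Thus $\rho_X$ is a state, and it has $R_c=\diag(s_1,-s_2,s_3)$.
Its Wootters eigenvalues are $\sqrt{p_+p_-}\pm z_+$ and $q\pm z_-$, and the
lowest eigenvalue of its partial transpose is $q-z_+$.
Therefore, $C=\Ne=t$.

For $s_3\ge s_1s_2$ and $c\in[s_2,C_+]$, we take
\begin{equation}
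\ell=(a,a,c,c),\qquad a\equiv\frac{\sqrt{s_1s_2s_3}}{c}\ge s_1\ge c .
\end{equation}
These data are admissible and satisfy Eq.~\eqref{inter}, with $w_3=w_4=0$.
By Sec.~\ref{sec:3}, there is a state of rank at most two with $R_c=K$ and $C=c$.

For $c\in[s_3,\Ne_+]$, we take
\begin{equation}
\ell=(a+s_2-c,\,a,\,s_2,\,c),\qquad ca(a+s_2-c)=s_1s_3 .
\end{equation}
The second equation has a solution $a\ge s_1$ because $h(c)\le s_3$.
These data are admissible and satisfy Eq.~\eqref{inter}, with $w_4=0$.
They give a state of rank at most three with $R_c=K$ and $C=c$.
The three constructions fill all the stated intervals, which completes the proof.

The obesity bound in Eq.~\eqref{known} is the geometric mean of the two bounds
$C\le s_1$ and $C\le\sqrt{s_2s_3/s_1}$.
It is therefore attained only when $s_2s_3=s_1^3$.
For small $s_3$, the true maximum is linear in $s_3$ and not of order
$s_3^{1/4}$.
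For example, $(s_1,s_2,s_3)=(0.6,0.5,0.15)$ gives $C_-=0.125$ and
$C_+\approx0.159$, while the obesity bound is about $0.46$.

\section{Maximal Connected Violation}
\label{sec:5}

We now fix the entanglement and vary the correlation.
Any unitarily invariant norm of $R_c$ is a symmetric function
$\Phi(s_1,s_2,s_3)$.
Both $\gamma_c$ and $\sqrt G$ are examples.
{\it For every such norm, the exact ranges at fixed concurrence and at fixed
negativity are}
\begin{equation}
\begin{aligned}
\Phi(C,C^{3/2},C^{3/2})&\le\Phi(s_1,s_2,s_3)\le\Phi(1,C,C);\\
\Phi(\Ne,\Ne,\Ne^2)&\le\Phi(s_1,s_2,s_3)\le\Phi(1,\Ne,\Ne).
\end{aligned}
\label{norm}
\end{equation}
{\it States of rank at most two already fill both ranges.}

By the Ky Fan dominance theorem \cite{HJ}, it is enough to prove the inequalities
for $s_1$, $s_1+s_2$, and $s_1+s_2+s_3$.
Sec.~\ref{sec:4} shows that every state has $s_1+s_2-s_3\le1$ and
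$s_1+s_2+s_3\le1+2\Ne$.
These imply $s_1\le1$ and $s_1+s_2\le1+\Ne$.
Since $\Ne\le C$, both upper bounds follow.
For $C>0$, Eqs.~\eqref{b1} and \eqref{b2} give $s_1\ge C$ and $s_2s_3\ge C^3$.
Hence $s_2\ge C^{3/2}$ and $s_2+s_3\ge2C^{3/2}$, which proves the first lower
bound.
The second follows from $s_1\ge s_2\ge\Ne$ and $s_3\ge\ell_0\ell_3\ge\Ne^2$.

To fill the ranges, fix $0<c\le1$.
The family \eqref{W} has $C=c$ and moves continuously from
$(c,c^{3/2},c^{3/2})$ to $(c,c,c^2)$.
We continue along the triples $(a,c,ac)$ with $c\le a\le1$, using the state
\eqref{X} with $t=c$.
Both blocks of this state are singular, so its rank is at most two, and it has
$C=\Ne=c$.
The path ends at $(1,c,c)$.
For $c=0$, mixtures of $|00\rangle$ and $|11\rangle$ give all triples $(a,0,0)$
with $0\le a\le1$.

The two norms of interest have the exact ranges
\begin{align}
2C\sqrt{1+C}&\le\gamma_c\le2\sqrt{1+C^2};&
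C^2(1+2C)&\le G\le1+2C^2;\label{rangeC}\\
2\sqrt2\,\Ne&\le\gamma_c\le2\sqrt{1+\Ne^2};&
\Ne^2(2+\Ne^2)&\le G\le1+2\Ne^2 .\label{rangeN}
\end{align}
The upper bound in the conjecture \eqref{KB} is thus true.
The lower bound is false for every $0<C<1$, because it exceeds the true minimum
by $C^2(1-C)^2$.
A simple counterexample is the first pair of qubits in
\begin{equation}
|\psi\rangle=\frac12\big(|000\rangle+|100\rangle+|101\rangle+|110\rangle\big),
\label{counter}
\end{equation}
which has $C=1/2$ and $G=1/2<9/16$.
A mixed state can therefore have {\it less} connected correlation than a pure
state of the same concurrence.
Eq.~\eqref{rangeN} shows that this never happens at the same negativity.

The lower bound also gives a sharp condition for non-locality.
Pozsgay et al.\ showed that the connected CHSH expression is at most $16/7$ in
local hidden variable models with $\pm1$ outcomes \cite{Pozsgay}.
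By Eq.~\eqref{rangeC}, every state with $C^2(1+C)>64/49$, that is, with $C$ above
approximately $0.842$, violates this inequality for suitable spin measurements.
The threshold cannot be lowered, as the family \eqref{W} with
$\lambda_1=\lambda_2$ shows.

\section{Three-Qubit States and Classification}
\label{sec:6}

We return to the setting of Ref.~\cite{GM}, where the rank is at most two.
Here $\ell_2=C$.
Eqs.~\eqref{inter} and \eqref{neg}, together with $s_2\ge C^{3/2}$, give
\begin{equation}
\Ne\le s_2\le C\le s_2^{2/3}.
\end{equation}
The middle singular value always lies between the two standard measures.
It vanishes exactly on separable states, and no classification is needed to
interpret it.

The same matrix also constrains the tripartite entanglement.
For an entangled pair, $s_1s_2s_3=\ell_0^2C^2$, so $\tau=s_1s_2s_3/C^2-C^2$.
This decreases with $C$, and $C$ fills $[s_2,C_+]$.
Therefore, the exact range of the three-tangle is
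\begin{equation}
\bigg|s_1^2-\frac{s_2s_3}{s_1}\bigg|\le\tau\le\frac{s_1s_3}{s_2}-s_2^2 .
\end{equation}

The classes of Ref.~\cite{GM} are labeled by two parameters, $\gamma_2$ and
$\theta$, which determine the differences between the eigenvalues of
$R_c^TR_c$.
Moving within a class therefore means
\begin{equation}
s_j^2\to s_j^2+\delta,\qquad\gamma_c^2\to\gamma_c^2+8\delta .
\end{equation}
As $\delta$ grows, each $s_j$ increases and $s_2/s_1$ does not decrease.
Hence {\it both endpoints of the interval $[s_2,C_+]$ increase strictly with
$\gamma_c$ in every class}.
This turns the monotonic behavior found in Ref.~\cite{GM} into a statement about
an entanglement monotone.

The concurrence of individual states need not increase.
The state \eqref{counter} has $(s_1^2,s_2^2,s_3^2)=(1/4,1/8,1/8)$ and $C=1/2$.
After a shift with $0<\delta<1/8$, the condition $s_3\ge s_1s_2$ still holds.
Sec.~\ref{sec:4} then gives a rank-two state with
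$C=s_2=\sqrt{1/8+\delta}<1/2$.
It belongs to the same class and has a larger $\gamma_c$, but it is less
entangled.

\section{Outlook}
\label{sec:7}

We have found all restrictions that the connected R-matrix places on the
Wootters eigenvalues of a two-qubit state.
Any quantity that depends only on these eigenvalues can now be bounded optimally
by an optimization over Eqs.~\eqref{inter} and \eqref{extra}.
We carried this out for the concurrence and the three-tangle, and we treated the
negativity by a separate argument.

The results also show how far $R_c$ can decide separability.
A state with $\det R_c\ge0$ is separable, and a state with $s_1+s_2+s_3>1$ is
entangled.
In every other case, $C_-=0<C_+$, so a separable state and an entangled state
share the same $R_c$.
In particular, the criterion $s_2=0$ for rank two does not extend to general
separable states.
It would be useful to know how the intervals shrink when the purity or the
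lengths of the Bloch vectors are also given.

Our proof relies on the fact that filters on a qubit act as Lorentz
transformations.
The Schur complement formula for $R_c$ holds in any dimension, but the Lorentz
structure does not.
The corresponding exact ranges for qudits, and for connected correlators of three
or more qubits, are left open.

\end{document}
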